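\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CP}[2]{\ensuremath{#1\,\square\,#2}}
\newcommand{\tw}[1]{\textup{\textsf{tw}}(#1)}
\newcommand{\hang}[1]{\textup{\textsf{hang}}(#1)}
\newcommand{\verts}[1]{\textup{\textsf{v}}(#1)}
\newcommand{\edges}[1]{\textup{\textsf{e}}(#1)}
\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\V}{\mathcal{V}}

\title[Optimal Bounds for Clique Minors in Cartesian Products]{Optimal Bounds for Clique Minors in\\ Cartesian Products of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Hadwiger number} $\eta(G)$ is the order of a largest complete minor of a graph $G$. Wood characterised the Cartesian products \CP{G}{H} of bounded Hadwiger number by the treewidth, order and hangover of their factors. We prove this characterisation with bounds that are all best possible up to a constant factor. The main step is that for some absolute constant $c$, every graph $G$ satisfies
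$$\tw{G}\leq c\,\eta(\CP{G}{K_2})^2.$$
Earlier methods lose a polylogarithmic factor. We also show that every graph of treewidth $k$ has:
\begin{itemize}
\item two disjoint subgraphs of treewidth $\Omega(k)$, and
\item a bramble of congestion $2$ and order $\Omega(\sqrt{k})$.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}

The \emph{Hadwiger number} $\eta(G)$ of a graph $G$ is the largest integer $t$ such that $K_t$ is a minor of $G$. Wood \cite{Wood} described the Cartesian products for which this number is bounded. He found functions $f_1,f_2,f_3$ such that if $G$ and $H$ are connected graphs with at least two vertices and $\eta(\CP{G}{H})\leq t$, then:
\begin{enumerate}[(i)]
\item $\tw{G}\leq f_1(t)$ and $\verts{H}\leq f_2(t)$, or
\item $\tw{H}\leq f_1(t)$ and $\verts{G}\leq f_2(t)$, or
\item $\hang{G}\leq f_3(t)$ and $\hang{H}\leq f_3(t)$.
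\end{enumerate}
Here $\tw{G}$ is the treewidth, $\verts{G}$ is the number of vertices, and the hangover $\hang{G}$ measures how far $G$ is from a path or cycle; see Section~\ref{sec:Rough}. Conversely, each of the three conditions bounds $\eta(\CP{G}{H})$. Our main result determines the growth of all three functions.

\begin{theorem}\label{thm:Main}
For some constant $c$, the above statement holds with
$$f_1(t)=ct^2,\qquad f_2(t)=2t^2,\qquad f_3(t)=8t+9.$$
Each of these functions is best possible up to a constant factor, however large the other two are allowed to be.
\end{theorem}

The upper bounds on $f_2$ and $f_3$ are due to Wood, and the three lower bounds come from simple examples. Almost all of this paper is devoted to the upper bound on $f_1$, which is the following theorem.

\begin{theorem}\label{thm:Edge}
For some constant $c$, every graph $G$ satisfies
$$\tw{G}\leq c\,\eta(\CP{G}{K_2})^2.$$
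\end{theorem}

Earlier bounds are listed in Table~\ref{tab:Results}. Wood's exponential bound was made polynomial by Reed and Wood \cite{RW}. The best previous bound that we know of is implicit in the work of Hatzel, Komosa, Pilipczuk and Sorge \cite{HKPS} on brambles. Their construction uses two families of disjoint paths, and placing one family in each copy of $G$ gives a clique minor in \CP{G}{K_2}. The special case of Theorem~\ref{thm:Edge} with $\verts{G}=\Oh{\tw{G}}$ follows from the recent separator theorem for minor-free graphs \cite{CLS,Lin}, which we do not use.

\begin{table}[hbt]
\caption{Upper bounds on $\tw{G}$ when $\eta(\CP{G}{K_2})\leq t$.}\label{tab:Results}
\begin{tabular}{ll}
\hline
bound & reference\\\hline
$2^{4t^4}$ & Wood \cite{Wood}\\
$\Oh{t^4\sqrt{\log t}}$ & Reed and Wood \cite{RW}\\
$t^2(\log t)^{\Oh{1}}$ & implicit in Hatzel et al.\ \cite{HKPS}\\
$\Oh{t^2}$, which is tight & Theorem~\ref{thm:Edge}\\\hline
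\end{tabular}
\end{table}

\subsection{Method}

Like Hatzel et al., we play the cut-matching game of Khandekar, Rao and Vazirani \cite{KRV} on a structure of the kind introduced by Chekuri and Chuzhoy \cite{CC16}. In each round of this game we name two sets of the same size, and receive a perfect matching between them over which we have no control. For a graph of treewidth $k$, powers of $\log k$ are normally lost twice: in finding the structure, and in sharing it equally among the rounds.

Sections~\ref{sec:Split}--\ref{sec:Strands} remove the first loss. They provide a sequence of rounds in which the size of the $j$-th round is $k/j^{\Oh{1}}$. Sections~\ref{sec:Networks} and \ref{sec:Edge} remove the second loss, by building a clique minor of order $\Omega(\sqrt{k})$ from these shrinking rounds. Theorem~\ref{thm:Main} is deduced in Section~\ref{sec:Rough}, and Section~\ref{sec:Further} gives two more consequences. The constant $c$ that we obtain is very large.

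\section{Preliminaries}

Graphs are finite and simple, and logarithms are to base $2$. Let $\edges{G}:=|E(G)|$ and $[n]:=\{1,\dots,n\}$. Subgraphs are \emph{disjoint} if they share no vertex. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$. The \emph{Cartesian product} \CP{G}{H} has vertex set $V(G)\times V(H)$, and two vertices are adjacent when they agree in one coordinate and are adjacent in the other. We take $V(K_2)=\{1,2\}$.

\subsection{Treewidth and Well-Linked Sets}

A \emph{separation} of $G$ is a pair $(U,V)$ with $U\cup V=V(G)$ and no edge between $U\setminus V$ and $V\setminus U$. Its \emph{order} is $|U\cap V|$. Part (b) of the next lemma is the usual bound on branchwidth.

\begin{lemma}[\cite{RS2,RS10}]\label{lem:RS}
Let $G$ be a graph of treewidth $k$.
\begin{enumerate}[\rm(a)]
\item For every $B\subseteq V(G)$ there is a separation $(U,V)$ of order at most $k+1$ with $|B\setminus U|\leq\frac23|B|$ and $|B\setminus V|\leq\frac23|B|$.
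\item If $\edges{G}\geq2$, then there is a tree with all degrees $1$ or $3$, whose leaves are the edges of $G$, such that for each edge of the tree, the subgraphs of $G$ formed by the leaves on its two sides share at most $k+1$ vertices.
\end{enumerate}
\end{lemma}

For vertex sets $A$ and $B$ of the same size, an \emph{$AB$-linkage} is a set of $|A|$ disjoint paths from $A$ to $B$. A set $X$ is \emph{well-linked} in $G$ if $G$ has an $AB$-linkage for all $A,B\subseteq X$ with $|A|=|B|$. In this case every separation $(U,V)$ satisfies
\begin{equation}\label{eqn:WL}
|U\cap V|\geq\min\{|X\cap U|,|X\cap V|\}.
\end{equation}
Hence $\tw{G}\geq\frac13|X|-1$ by Lemma~\ref{lem:RS}(a). In the other direction we use the following special case of a result of Leaf and Seymour. It applies with $w=\ceil{\frac12\tw{G}}$ whenever $G$ has an edge.

\begin{lemma}[{\cite[(4.3)]{LS}}]\label{lem:LS}
If $w\geq1$ and $\tw{G}\geq\frac32w-1$, then $G$ has a well-linked set $\{x_1,\dots,x_w\}$ and disjoint connected subgraphs $D_1,\dots,D_w$, such that $x_i\in V(D_i)$ for each $i$, and $D_i$ is adjacent to $D_{i+1}$ for each $i<w$.
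\end{lemma}

\begin{lemma}\label{lem:Big}
If $X$ is well-linked in $G$, and $Q\subseteq V(G)$ with $|X|>3|Q|$, then some component of $G-Q$ contains all but at most $|Q|$ vertices of $X$.
\end{lemma}

\begin{proof}
Start with the separation $(U,V)=(Q,V(G))$, and move the components of $G-Q$ one at a time from $V$ to $U$. Let $D$ be the vertex set of the component whose move first makes $|X\cap U|>|Q|$. After this move, $|X\cap V|\leq|Q|$ by \eqref{eqn:WL}. Thus $|X\cap D|\geq|X|-2|Q|>|Q|$. Now apply \eqref{eqn:WL} to $(D\cup Q,V(G)\setminus D)$.
\end{proof}

This component is unique, and is called the \emph{$X$-component} of $G-Q$. It can only shrink when $Q$ grows, as long as $|X|>3|Q|$.

\subsection{Connectivity}

An independent set $T$ in a graph $\Gamma$ is \emph{$\kappa$-inseparable} if no set of fewer than $\kappa$ vertices outside $T$ separates two vertices of $T$. (This is also called element-connectivity.) We need the reduction lemma of Hind and Oellermann, and a theorem of Win.

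\begin{lemma}[\cite{HO}; see \cite{CK}]\label{lem:HO}
If $T$ is $\kappa$-inseparable in $\Gamma$, and $e$ is an edge of $\Gamma-T$, then $T$ is $\kappa$-inseparable in $\Gamma-e$ or in $\Gamma/e$.
\end{lemma}

\begin{lemma}[\cite{Win}]\label{lem:Win}
Let $K$ be a connected graph such that $K-U$ has at most $|U|+2$ components for every $U\subseteq V(K)$. Then $K$ has a spanning tree of maximum degree at most $3$.
\end{lemma}

\section{Disjoint Subgraphs of Large Treewidth}\label{sec:Split}

Chekuri and Chuzhoy \cite{CC13} showed that a graph of treewidth $k$ has $\ell$ disjoint subgraphs of treewidth at least $r$ whenever $\ell^3r\leq k/(\log k)^{\Oh{1}}$. We need a version in which the loss depends only on $\ell$. We first find two subgraphs with a limited overlap, and then remove the overlap.

\begin{lemma}\label{lem:Chop}
Let $\tau\geq1$ be an integer and let $\rho\geq12\tau$. Let $H$ be a graph with $\tw{H}<\tau$, and let $B\subseteq V(H)$. Then $H$ is the union of edge-disjoint subgraphs $H_1,\dots,H_p$ with sets $B_i\subseteq V(H_i)$, such that $B_i$ contains every vertex of $H_i$ that is in $B$ or in another $H_j$, and
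$$\max_i|B_i|\leq\rho\quad\text{and}\quad\sum_i|B_i|\leq\Big(1+\frac{12\tau}{\rho}\Big)|B|.$$
\end{lemma}

\begin{proof}
Start with the pair $(H,B)$. While some pair $(H',B')$ has $|B'|>\rho$, take the separation $(U,V)$ of $H'$ given by Lemma~\ref{lem:RS}(a). Replace $H'$ by $H'[U]$ and $H'[V]-E(H'[U])$, with the sets $(B'\cap U)\cup(U\cap V)$ and $(B'\cap V)\cup(U\cap V)$. Each new set has more than $\rho/3$ elements and at most $\frac23|B'|+\tau<|B'|$ elements. So the process stops, say with $p$ pairs. Each step increases the total size of the sets by at most $2\tau$. If $p\geq2$, then $p\rho/3\leq\sum_i|B_i|\leq|B|+2\tau p$. Thus $p\leq6|B|/\rho$, and the result follows.
\end{proof}

The idea of improving a minimal partition in the next proof comes from \cite{CC13}.

\begin{lemma}\label{lem:Overlap}
Every graph $G$ of treewidth $k\geq10^6$ has two subgraphs of treewidth at least $\floor{k/10^6}$ that share at most $4k$ vertices.
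\end{lemma}

\begin{proof}
Let $\tau:=\floor{k/10^6}$ and $\rho:=10^4\tau$. Identify a set $F\subseteq E(G)$ with the subgraph that it forms, and call $F$ \emph{light} if $\tw{F}<\tau$. Let $\partial F$ be the set of vertices incident both to an edge in $F$ and to an edge not in $F$.

Consider the tree in Lemma~\ref{lem:RS}(b). If neither side of some edge is light, then we are done. Otherwise, direct each edge away from a light side, and take a sink. The sink is not a leaf, since deleting one edge of $G$ leaves treewidth at least $k-1$. Thus $E(G)$ has a partition into three light sets $F$, each with $|\partial F|\leq k+1$.

Call a partition of $E(G)$ \emph{fine} if every part $F$ is light and has $|\partial F|\leq\rho$. Its \emph{cost} is $\sum_F|\partial F|$. Applying Lemma~\ref{lem:Chop} to the three light sets gives a fine partition of cost at most $6(k+1)\leq8k$. Fix a fine partition of minimum cost $\Phi$, and let $Z:=\bigcup_F\partial F$. Then $|Z|\leq\Phi/2\leq4k$. Every component of $G-Z$ that has an edge lies in one part. Hence $|Z|\geq k-\tau$, and so $\Phi\geq k\geq100\rho$.

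An \emph{incidence} is a pair $(v,F)$ where $F$ is a part and $v\in\partial F$. A vertex of $Z$ has $d\geq2$ incidences; arrange them into $\floor{d/2}\geq d/3$ disjoint \emph{couples}. This gives at least $\Phi/3$ couples. Distribute the parts greedily into $16$ groups, each with at most $\Phi/16+\rho\leq\Phi/8$ incidences. Each couple lies within one of the $120$ unions of two groups. So one such union $\mathcal F_1$ contains at least $\Phi/360$ couples. The set $\mathcal F_2$ of remaining parts contains at least $\Phi/3-\Phi/4\geq\Phi/360$ couples. Let $G_i$ be the union of the parts in $\mathcal F_i$. Then $V(G_1)\cap V(G_2)\subseteq Z$.

Suppose that $G_i$ is light. Let $B:=\bigcup_{F\in\mathcal F_i}\partial F$. Counting couples gives
$$|B|\leq\sum_{F\in\mathcal F_i}|\partial F|-\frac{\Phi}{360}.$$
Replace $\mathcal F_i$ by the parts obtained from Lemma~\ref{lem:Chop} for $(G_i,B)$. The new partition is fine, and its cost is at most $\Phi-\Phi/360+12\Phi/10^4<\Phi$. This contradiction shows that neither $G_1$ nor $G_2$ is light.
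\end{proof}

\begin{lemma}\label{lem:Sample}
For every $\epsilon\in(0,1]$ there is $\gamma>0$ with the following property. If $\tw{G}\geq k\geq1/\gamma$, and $Z\subseteq V(G)$ with $|Z|\leq k/\epsilon$, then some $Z'\subseteq Z$ satisfies $|Z'|\leq k/2$ and $\tw{G-(Z\setminus Z')}\geq\gamma k$.
\end{lemma}

\begin{proof}
Define
$$\ell:=\frac{256}{\epsilon^2},\quad M:=\big\lceil256\,(8/\epsilon)^{\ell}\big\rceil,\quad\gamma:=\frac{\epsilon}{768M},\quad p:=\Big\lfloor\frac{\epsilon k}{16M}\Big\rfloor.$$
Then $p\geq\epsilon k/(32M)\geq24$. Apply Lemma~\ref{lem:LS}, and join the subgraphs $D_i$ in consecutive runs of length $M$. We obtain at least $k/(4M)$ disjoint connected subgraphs, each containing $M$ vertices of one well-linked set. Let $B_1,\dots,B_p$ be the $p$ of them with fewest vertices in $Z$. Together they contain at most $|Z|\cdot4Mp/k\leq k/4$ vertices of $Z$.

Select each vertex of $Z$ independently with probability $\epsilon/8$. With probability at least $\frac12$, at most $k/4$ vertices are selected. Say a path \emph{survives} if all its vertices in $Z$ are selected.

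Consider disjoint sets $I,I'\subseteq[p]$, each of size at least $p/4$. There are at least $pM/4\geq\epsilon k/128$ disjoint paths from $\bigcup_{i\in I}B_i$ to $\bigcup_{i\in I'}B_i$. At least half of them have at most $\ell$ vertices in $Z$. The paths survive independently, and the expected number of survivors is at least $(\epsilon/8)^\ell pM/8\geq32p$. By the Chernoff bound, fewer than $p$ survive with probability at most $e^{-4p}$. There are at most $3^p$ pairs $(I,I')$, and $3^pe^{-4p}<\frac12$. So there is a selection of at most $k/4$ vertices for which at least $p$ paths survive for every pair.

Let $Z'$ consist of these selected vertices and the vertices of $Z$ in $B_1\cup\dots\cup B_p$. Let $G':=G-(Z\setminus Z')$. Suppose that $\tw{G'}+1\leq p/12$. Apply Lemma~\ref{lem:RS}(a) in $G'$ to a set with one vertex from each $B_i$. We get a separation $(U,V)$ of order at most $p/12$ such that each of $U\setminus V$ and $V\setminus U$ contains at least $p/3-p/12=p/4$ of the $B_i$. This contradicts the existence of the $p$ surviving paths. Hence $\tw{G'}>p/12-1\geq p/24\geq\gamma k$.
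\end{proof}

\begin{theorem}\label{thm:Split}
There is a constant $a$ such that for all integers $\ell\geq2$ and $r\geq1$, every graph of treewidth at least $\ell^ar$ has $\ell$ disjoint subgraphs of treewidth at least $r$.
\end{theorem}

\begin{proof}
Let $G$ have large treewidth $k$, and let $\tau:=\floor{k/10^6}$. Take $G_1$ and $G_2$ from Lemma~\ref{lem:Overlap}, and let $Z:=V(G_1)\cap V(G_2)$. Then $|Z|\leq10^7\tau$. Apply Lemma~\ref{lem:Sample} to $G_1$ and $Z$, with $\epsilon=10^{-7}$ and with $\tau$ in place of $k$. The graphs $G_1-(Z\setminus Z')$ and $G_2-Z'$ are disjoint, and have treewidth at least $\gamma\tau$ and $\tau/2$ respectively.

Thus, for some $\delta>0$, every graph of treewidth $k\geq1/\delta$ has two disjoint subgraphs of treewidth at least $\delta k$. Apply this recursively to depth $\ceil{\log\ell}\leq2\log\ell$. The result follows with $a:=2\log(1/\delta)$.
\end{proof}

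\section{Trees of Clusters}\label{sec:Trees}

We now join the subgraphs from Theorem~\ref{thm:Split} in a tree-like pattern. The outcome is a version of the tree-of-sets system of Chekuri and Chuzhoy \cite{CC16}.

A \emph{cluster} of $G$ is a non-empty set $C\subseteq V(G)$ such that $G[C]$ is connected, and for all disjoint $A,B\subseteq N(C)$ with $|A|=|B|$ there is an $AB$-linkage in $G[A\cup B\cup C]$. Such a linkage goes \emph{through} $C$. The next proof adapts an argument of Diestel et al.\ \cite{DJGT}.

\begin{lemma}\label{lem:Core}
Let $Y$ be well-linked in $G$, and let $Q\subseteq V(G)$, where $|Q|\leq q$ and $|Y|>6q$. Then the $Y$-component of $G-Q$ contains a cluster $C$ of $G$ with $|Y\setminus C|\leq q$. Moreover, the linkages through $C$ can be chosen to avoid any one prescribed vertex $v\in C$.
\end{lemma}

\begin{proof}
Among the $Y$-components of the graphs $G-Q'$ with $|Q'|\leq q$, choose a minimal one contained in the $Y$-component of $G-Q$. Let $C$ be its vertex set. Then $|N(C)|\leq q$ and $|Y\setminus C|\leq q$.

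Suppose that the claim fails for $A$, $B$ and $v$. By Menger's Theorem, some set $R$ with $v\in R$ and $|R|\leq|A|$ meets every path from $A$ to $B$ in $G[A\cup B\cup C]$. Let $C'$ be the vertex set of the $Y$-component of $G-(N(C)\cup R)$. Then $C'\subseteq C\setminus\{v\}$. The set $C'$ does not have neighbours in both $A\setminus R$ and $B\setminus R$; say it has none in $A\setminus R$. Then $N(C')\subseteq(N(C)\setminus A)\cup R$, so $|N(C')|\leq q$. Since $|Y\cap C'|>q$, the set $C'$ induces the $Y$-component of $G-N(C')$. This contradicts the choice of $C$.
\end{proof}

\begin{lemma}\label{lem:Minimal}
Suppose that $X$ is well-linked in $G$, but not in $G-v$ for any $v\notin X$. Let $Y$ be well-linked in $G$, and let $X_0\subseteq X$, where $|X_0|=p$ and $|X|,|Y|>12p$. Then $G$ has a linkage from $X_0$ to a subset of $Y$.
\end{lemma}

\begin{proof}
Otherwise some set $Q$ with $|Q|<p$ separates $X_0$ from $Y$. The $X$-component of $G-Q$ meets $X_0$, so it differs from the $Y$-component $D$. Hence $D$ contains fewer than $p$ vertices of $X$. Add them to $Q$, and apply Lemma~\ref{lem:Core} with $q=2p$. We obtain a cluster $C$ disjoint from $X$. Fix $v\in C$.

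Consider a linkage between two subsets of $X$, directed from the first to the second. Let $A$ be the set of vertices outside $C$ whose successor is in $C$, and let $B$ be the set of vertices outside $C$ whose predecessor is in $C$. Then $|A|=|B|$. Delete the vertices in $C\cup(A\cap B)$ from the linkage, and add a linkage from $A\setminus B$ to $B\setminus A$ through $C$ that avoids $v$. Each retained vertex keeps its indegree and outdegree. So we obtain a linkage in $G-v$ between the same two subsets of $X$, possibly together with some cycles. Thus $X$ is well-linked in $G-v$, which is a contradiction.
\end{proof}

The next lemma uses a choice of linkage that is standard in proofs of the grid minor theorem; see \cite{RST}.

\begin{lemma}\label{lem:Trim}
Let $S$ be a subgraph of $G$. Let $\mathcal P$ be an $AB$-linkage in $G$ with as few edges outside $S$ as possible, and let $H$ be the union of $S$ and the paths in $\mathcal P$. Let $p:=|A|$, and let $Y$ be well-linked in $S$ with $|Y|>6p$. Then for some set $Q$ of at most $2p$ vertices, the $Y$-component of $H-Q$ contains no vertex of $A$ and no end of an edge in $E(H)\setminus E(S)$.
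\end{lemma}

\begin{proof}
Every separation $(U,V)$ of $H$ with $A\subseteq U$ and $B\subseteq V$ has order at least $p$. Call it \emph{tight} if its order equals $p$. If $(U,V)$ and $(U',V')$ are tight, then so are $(U\cup U',V\cap V')$ and $(U\cap U',V\cup V')$, since their orders sum to $2p$. Let $F$ be the union of the sets $U\cap V$ over all tight separations. Since $(A,V(H))$ is tight, $A\subseteq F$.

Let $uv\in E(H)\setminus E(S)$. By the choice of $\mathcal P$, there is no $AB$-linkage in $H-uv$. So $H-uv$ has a separation $(U,V)$ of order less than $p$ with $A\subseteq U$ and $B\subseteq V$. This is not a separation of $H$, so we may assume that $u\in U\setminus V$ and $v\in V\setminus U$. Then $(U\cup\{v\},V)$ and $(U,V\cup\{u\})$ are tight. Hence $u,v\in F$.

Call a tight separation \emph{early} if $|Y\cap U|\leq p$, and \emph{late} if $|Y\cap V|\leq p$. By \eqref{eqn:WL}, each tight separation is early or late. Note that $(A,V(H))$ is early and $(V(H),B)$ is late. If $(U,V)$ and $(U',V')$ are early, then $(U\cup U',V\cap V')$ is not late since $|Y|>3p$, so it is early. Thus there is an early separation $(U_1,V_1)$ with $U\subseteq U_1$ for every early $(U,V)$. Similarly, there is a late separation $(U_2,V_2)$ with $V\subseteq V_2$ for every late $(U,V)$. Hence $F\subseteq U_1\cup V_2$.

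Let $Q:=(U_1\cap V_1)\cup(U_2\cap V_2)$. The $Y$-component of $H-Q$ has more than $p$ vertices in $Y$, so it is contained in neither $U_1$ nor $V_2$. Therefore it avoids both, and it avoids $F$.
\end{proof}

\begin{lemma}\label{lem:Thick}
Let $T$ be a $\kappa$-inseparable set of $n\geq2$ vertices in a graph $\Gamma$, where $\kappa\geq n^4w$ and $w$ is a positive integer. Then there is a connected graph $K$ with vertex set $T$ such that:
\begin{enumerate}[\rm(a)]
\item for every tree in $K$, there are pairwise disjoint paths in $\Gamma-T$, with $w$ paths from $N_\Gamma(u)$ to $N_\Gamma(v)$ for each edge $uv$ of the tree;
\item for every non-empty $U\subseteq T$, the number of components of $K-U$ is at most $\frac12+\frac1\kappa\sum_{u\in U}\deg_\Gamma(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:HO} until every edge has an end in $T$. The remaining vertices outside $T$ correspond to a family $\mathcal D$ of disjoint connected subgraphs of $\Gamma-T$. For every partition of $T$ into two non-empty sets, at least $\kappa$ members of $\mathcal D$ are adjacent to both sets.

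Let $uv\in E(K)$ if at least $nw$ members of $\mathcal D$ are adjacent to both $u$ and $v$. Then (a) holds by a greedy choice. Call a member of $\mathcal D$ \emph{stray} if it is adjacent to two vertices of $T$ that are non-adjacent in $K$. At most $\binom n2nw\leq\kappa/(2n)$ members are stray. Hence $K$ is connected.

Say $K-U$ has $r$ components. Each component has at least $\kappa-\kappa/(2n)$ non-stray members adjacent both to it and to the rest of $T$. These members are adjacent to $U$ and to no other component. Thus $r\kappa(1-\frac1{2n})\leq\sum_{u\in U}\deg_\Gamma(u)$. Since $r\leq n$, this gives (b).
\end{proof}

A \emph{tree of clusters} of \emph{width} $w$ in a graph $H$, \emph{rooted} at $N_0\subseteq V(H)$, consists of:
\begin{itemize}
\item a tree with a distinguished leaf $0$,
\item a cluster $C_i$ of $H$ for each node $i\neq0$, such that the sets $C_i\cup N_i$ are pairwise disjoint, where $N_i:=N(C_i)$, and
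\item $w$ paths from $N_i$ to $N_j$ for each edge $ij$ of the tree, called \emph{bridges}, such that all the bridges are pairwise disjoint and avoid all the clusters.
\end{itemize}
As in \cite{CC16}, we reach maximum degree $3$ by distinguishing trees with a long path from trees with many leaves.

\begin{proposition}\label{prop:Tree}
There is an integer $b$ with the following property. Let $L\geq2$ and $w\geq1$ be integers, and let $X$ be well-linked in $G$ with $|X|\geq L^bw$. Then some subgraph of $G$ has a tree of clusters of width $w$, rooted at a subset of $X$, with maximum degree at most $3$ and at least $2L+2$ clusters.
\end{proposition}

\begin{proof}
Define
$$s:=6L+6,\quad\ell:=2s^2,\quad w':=(\ell+1)^4w,\quad\kappa:=(\ell+1)^4w',\quad p:=2\kappa,\quad q:=2\ell p.$$
Delete vertices outside $X$ for as long as $X$ stays well-linked. We still have $\tw{G}\geq\frac13|X|-1$, which is at least $14q\ell^a$ for a suitable absolute constant $b$. By Theorem~\ref{thm:Split} and Lemma~\ref{lem:LS}, there are disjoint subgraphs $S_1,\dots,S_\ell$, and a well-linked set $Y_i$ in each $S_i$ with $|Y_i|\geq7q$. Let $S:=\bigcup_iS_i$.

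First we find the clusters. Fix $X_0\subseteq X$ with $|X_0|=p$. By Lemma~\ref{lem:Minimal}, for each $i$ there is an $X_0B_i$-linkage for some $B_i\subseteq Y_i$. Choose such a linkage $\mathcal P_i$ with as few edges outside $S$ as possible. Let $H_i$ be its union with $S$, and let $H:=\bigcup_iH_i$. Let $Q_{i,j}$ be the set given by Lemma~\ref{lem:Trim} for $\mathcal P_i$ and $Y_j$. Let $Q_j:=V(S_j)\cap\bigcup_iQ_{i,j}$, so that $|Q_j|\leq q$.

The $Y_j$-component of $S_j-Q_j$ has more than $2p$ vertices in $Y_j$. So for every $i$, it lies in the $Y_j$-component of $H_i-Q_{i,j}$. Hence it avoids $X_0$, and every edge of $H$ incident to it is in $S_j$. By Lemma~\ref{lem:Core} it contains a cluster $C_j$ of $S_j$ with $|Y_j\cap C_j|\geq p$. Then $C_j$ is also a cluster of $H$, and $C_j\cup N_H(C_j)\subseteq V(S_j)$.

Next we find a tree. Obtain $\Gamma$ from $H$ by contracting each $C_j$ to a vertex $j$, and adding a vertex $0$ with neighbourhood $X_0$. The set $T:=\{0,\dots,\ell\}$ is independent. Extend $\mathcal P_j$ by a linkage in $S_j$ from $B_j$ to a subset of $Y_j\cap C_j$. This gives $2\kappa$ walks in $H$ from $X_0$ to $C_j$, with each vertex on at most two of them. Thus $T$ is $\kappa$-inseparable. Take $K$ from Lemma~\ref{lem:Thick}, with $w'$ in place of $w$. Since $\deg_\Gamma(0)=2\kappa$, the graph $K-0$ has at most two components. Take a spanning tree of a largest one, and add an edge of $K$ joining it to $0$. We obtain a tree of clusters in $H$ of width $w'$ with at least $s^2$ clusters.

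If this tree has a path from $0$ through $s$ further nodes, then we are done. Otherwise it has at least $s$ leaves besides $0$. Let $T'$ be the set of all its leaves, including $0$. Form $\Gamma'$ in the same way as $\Gamma$, but contract only the clusters indexed by $T'$. At each vertex of $T'$, keep only the $w'$ edges to the ends of its bridges. The bridges and the linkages through the other clusters join any two vertices of $T'$ by $w'$ internally disjoint paths. So $T'$ is $w'$-inseparable in $\Gamma'$, and its vertices have degree $w'$.

Apply Lemma~\ref{lem:Thick} to $T'$ in $\Gamma'$. By part (b) and Lemma~\ref{lem:Win}, the resulting graph has a spanning tree of maximum degree at most $3$. Keep only a largest branch of this tree at $0$. By part (a), we obtain a tree of clusters of width $w$ with at least $s/3=2L+2$ clusters.
\end{proof}

\section{Strands and Switches}\label{sec:Strands}

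We now pass from $G$ to \CP{G}{K_2}. Consider a set of disjoint connected subgraphs of \CP{G}{K_2}, called \emph{strands}. A \emph{switch} for a set $\V$ of strands is a vertex set $D$, disjoint from all the strands, with the following property. For all disjoint $\mathcal A,\mathcal B\subseteq\V$ of the same size, there is a perfect matching between $\mathcal A$ and $\mathcal B$ whose pairs are joined by disjoint paths with all internal vertices in $D$. Different switches are always required to be disjoint.

\begin{lemma}\label{lem:Stage}
Let $L\geq2$ and $w\geq1$, and let $X$ be well-linked in $G$ with $|X|\geq L^bw$. Then there is a subgraph $G'$ of $G$ with a well-linked set $\{x_1,\dots,x_w\}$, and there are strands $R_1,\dots,R_w$ with $L$ switches for them, such that:
\begin{itemize}
\item the strands and switches avoid \CP{G'}{K_2}, and
\item each $R_i$ meets $X\times\{1\}$ and is adjacent to $(x_i,1)$.
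\end{itemize}
\end{lemma}

\begin{proof}
Take the tree of clusters from Proposition~\ref{prop:Tree}, in a subgraph $H$ of $G$, and root it at $0$. For each node $i\neq0$, let $A_i\subseteq N_i$ be the set of ends of the bridges from its parent. Node $i$ has at most two children. For each child, take a linkage through $C_i$ from $A_i$ to the ends of the bridges to that child. Place the linkage for the first child in the first copy of $G$, and the linkage for the second child in the second copy. Add \CP{P}{K_2} for every bridge $P$. The resulting subgraph of \CP{G}{K_2} has $w$ components, each using one bridge for every edge of the tree.

More than half of the nodes have degree at most $2$. So we can choose a leaf $z\neq0$, and $L$ nodes $i\notin\{0,z\}$ of degree at most $2$. Let $G':=H[C_z\cup A_z]$. Since $C_z$ is a cluster, $A_z$ is well-linked in $G'$. The parent of $z$ is not $0$, so each bridge to $z$ has at least two vertices. Delete $A_z\times\{1,2\}$ from the $w$ components. They remain connected; these are the strands, and $\{x_1,\dots,x_w\}:=A_z$.

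For each chosen node $i$, no strand meets $C_i\times\{2\}$, and every strand has one vertex in $A_i\times\{2\}$. Since $C_i$ is a cluster, $C_i\times\{2\}$ is a switch.
\end{proof}

\begin{proposition}\label{prop:Supply}
The following holds for every sufficiently large integer $j_0$. Let $m$ be a power of $2$, let $j_0\leq J\leq\log m$, and let $G$ have a well-linked set of size $m$. Then \CP{G}{K_2} has disjoint sets of strands $\V_{j_0},\dots,\V_J$ with $|\V_j|=j^8m/2^j$, and for each $j$ it has a separate supply of $j^8$ switches for $\V_j\cup\dots\cup\V_J$.
\end{proposition}

\begin{proof}
Let $L_s:=2^{2^s}$ and $w_0:=m$, and for $s\geq1$ let $w_s:=\floor{w_{s-1}/L_s^b}$. Since $L_1\cdots L_s\leq L_s^2$, we have $w_s\geq\floor{m/L_s^{2b}}$. For $s=1,2,\dots$, as long as $w_s\geq1$, apply Lemma~\ref{lem:Stage} with $L_s$ and $w_s$ to the subgraph and well-linked set left by the previous application. Each new strand is adjacent to its own strand from the previous application; join the two. We obtain sets of strands $\mathcal R_1\supseteq\mathcal R_2\supseteq\cdots$ with $|\mathcal R_s|=w_s$, and $L_s$ switches for each $\mathcal R_s$.

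Let $s(j)$ be the least $s$ with $L_s\geq j^9$. Then $L_{s(j)}<j^{18}$. For $j\geq j_0$,
$$\sum_{i=j}^J\frac{i^8m}{2^i}\leq\frac{m}{j^{36b}}\leq\frac{m}{L_{s(j)}^{2b}}.$$
The left side is a positive integer, so it is at most $w_{s(j)}$. Hence disjoint sets $\V_j\subseteq\mathcal R_{s(j)}$ can be chosen in the order $j=J,J-1,\dots,j_0$. Since $\sum_{i\leq j}i^8\leq j^9\leq L_{s(j)}$, each $j$ can be given its own $j^8$ switches for $\mathcal R_{s(j)}$.
\end{proof}

From now on, each strand is regarded as a single vertex. To \emph{use} a switch is to name $\mathcal A$ and $\mathcal B$, and add the resulting matching as edges. Each choice may depend on the earlier matchings. If no switch is used twice, then the graph so obtained is a minor of \CP{G}{K_2}.

\section{Networks and Random Colourings}\label{sec:Networks}

A graph $W$ with $N$ vertices is an \emph{$(L,M)$-network} if for every set $Y$ of at most $N/(4L^2)$ vertices, there are more than $M$ vertices in $W-Y$, any two of which are joined in $W-Y$ by a path with at most $9L^3$ vertices.

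The next lemma is a local form of the cut-matching game. The number of switches depends on $M$ but not on $N$. The counting in the proof is a variant of the entropy argument of Khandekar et al.\ \cite{KKOV}, and the last step is standard ball growing.

\begin{lemma}\label{lem:Network}
Let $L$, $M$ and $N$ be positive integers with $N$ even and $M\leq\min\{N/2,2^{L-3}\}$. Given $3L$ switches for a set of $N$ strands, we can build an $(L,M)$-network on that set.
\end{lemma}

\begin{proof}
Call a graph on these strands \emph{fragile} if deleting some set of at most $N/(2L^2)$ vertices leaves only components with at most $M$ vertices. First we build a graph that is not fragile.

Let $W_0$ have no edges. Suppose that $W_{i-1}$ is fragile, as shown by a set $Y_{i-1}$. The components of $W_{i-1}-Y_{i-1}$ and the single vertices of $Y_{i-1}$ form a partition with parts of size at most $N/2$. While there are at least four parts, merge the two smallest. We reach sets $V_1,V_2,V_3$ of size at most $N/2$, one of which may be empty. With one switch, match $N/2-|V_3|$ vertices of $V_1$ to vertices of $V_2$. Do likewise for the other two pairs, using each vertex once. This gives a perfect matching $\pi_i$, no edge of which has both ends in one component of $W_{i-1}-Y_{i-1}$. Let $W_i:=W_{i-1}\cup\pi_i$.

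Suppose that $W_0,\dots,W_{L-1}$ are all fragile. Regard each $\pi_i$ as a permutation. For a vertex $v$ and $\sigma\in\{0,1\}^{L-1}$, let $v_0:=v$ and $v_i:=\pi_i^{\sigma_i}(v_{i-1})$. Call $\sigma$ \emph{good} for $v$ if none of $v_0,\dots,v_{L-1}$ is in $Y_0\cup\dots\cup Y_{L-1}$. This union has at most $N/(2L)$ vertices, and for fixed $\sigma$ each map $v\mapsto v_i$ is a bijection. So at least half of the pairs $(v,\sigma)$ are good. Fix $v$ with at least $2^{L-2}>M$ good sequences.

Consider two of these sequences, and let $i$ be the last position in which they differ. After $i-1$ steps, both walks are in the component of $W_{i-1}-Y_{i-1}$ containing $v$. At step $i$, exactly one of them leaves this component. After that, the same permutations are applied to both. Hence the walks end at different vertices. So more than $M$ vertices lie in the component of $W_{L-1}-Y_{L-1}$ containing $v$, which is a contradiction. Thus some $W:=W_i$ with $i<L$ is not fragile.

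Now let $|Y|\leq N/(4L^2)$. It suffices to find a ball of radius $4L^3$ in $W-Y$ with more than $M$ vertices. Suppose that there is none. Since $(1+\frac1{4L^2})^{4L^3}\geq2^L>M$, every non-empty subgraph of $W-Y$ has a ball $B$ with at most $M$ vertices and at most $|B|/(4L^2)$ neighbours. Repeatedly remove such a ball and its neighbours. In total at most $N/(4L^2)$ neighbours are removed. Together with $Y$, they show that $W$ is fragile, which is a contradiction.
\end{proof}

Wood \cite[Section~4]{Wood} builds clique minors from pseudoachromatic colourings, in which every pair of colours appears on an edge, by connecting up each colour class. We use an approximate version of such a colouring, in which certain pairs of edges cannot both be used.

\begin{lemma}\label{lem:Colour}
Let $F$ be a graph with vertex set $[h]$ and maximum degree at most $\delta h$. Let $\Gamma$ be a graph with $\frac12\mu h^2>0$ edges and maximum degree at most $h$. Suppose that some pairs of edges of $\Gamma$ \emph{clash}, and each edge clashes with at most $\Lambda$ others. Then there is a colouring $\phi:V(\Gamma)\to[h]$ and a set of pairwise non-clashing edges of $\Gamma$ whose images under $\phi$ include all but at most
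$$\Big(\frac3\mu+\mu\Lambda\delta\Big)\,\edges{F}$$
edges of $F$.
\end{lemma}

\begin{proof}
Colour the vertices independently and uniformly at random. An edge of $\Gamma$ is \emph{wanted} if its image is an edge of $F$. Fix $f\in E(F)$, and let $Z$ be the number of edges with image $f$. Then $Z$ has mean $\mu$. Disjoint edges have independent images. Two distinct edges with a common end both have image $f$ with probability $2/h^3$, and there are at most $\mu h^3$ such ordered pairs. So $Z$ has variance at most $3\mu$, and $Z=0$ with probability at most $3/\mu$.

Condition on an edge $e$ having image $f$. Any other edge has an end outside $e$, so it is wanted with probability at most $\delta$. Thus, with probability at least $1-3/\mu-\mu\Lambda\delta$, some edge with image $f$ clashes with no wanted edge. Choose one such edge for each $f$ that has one. The chosen edges do not clash, and the result follows by taking expectations.
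\end{proof}

\section{Product of a General Graph and an Edge}\label{sec:Edge}

Here is the plan for Theorem~\ref{thm:Edge}. One large matching supplies $\Omega(k)$ edges. We gather their ends into larger and larger connected pieces, never allowing two of the edges to become parallel. The number of pieces falls exponentially, so the shrinking sets $\V_j$ suffice for this. When few pieces remain, we colour them at random and connect each colour class. A small constant fraction of the pairs of colours is then still non-adjacent. To handle these pairs, the same construction is run in parallel on smaller and smaller networks, each of which offers many more paths than will be used.

\begin{proof}[Proof of Theorem~\ref{thm:Edge}]
Fix a large absolute constant $j_0$. By increasing $c$, we may assume that $k:=\tw{G}$ is large compared with $j_0$. By Lemma~\ref{lem:LS}, $G$ has a well-linked set of size $m\geq k/4$, where $m$ is a power of $2$. Define
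$$n_j:=m/2^j,\qquad J:=\floor{\tfrac1{10}\log m},\qquad h:=\floor{2^{-5j_0}\sqrt m}.$$
Then $J>j_0$ and $4^J\leq m^{1/5}\leq h$. Take the strands and switches from Proposition~\ref{prop:Supply}. It suffices to build a clique minor of order at least $h/2$.

A \emph{piece} is a set of strands that is connected in the graph built so far, with one distinguished strand called its \emph{handle}. Pieces will be pairwise disjoint. To \emph{attach} an $(L,M)$-network to $N$ pieces, build the network on $N$ unused strands by Lemma~\ref{lem:Network}, and match its vertices to the handles. This uses at most $3L+1$ switches. Each vertex of the network then \emph{represents} the piece to which it is matched. To \emph{merge} two pieces, replace them by their union together with a path in the network between their representatives, and keep either handle.

A \emph{level} consists of a set of pieces, a simple graph $\Gamma$ on this set, and a \emph{connector} for each edge $xy$ of $\Gamma$. The connector is a path from $x$ to $y$ with no internal vertex in any piece. Two edges \emph{clash} if their connectors share an internal vertex. Different levels use disjoint sets of strands.

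For $j=j_0,\dots,J-1$ in turn we perform Steps 1--3, using the $j$-th supply of switches. Before doing so for a given $j$, the following conditions hold:
\begin{itemize}
\item levels $j_0,\dots,j-1$ have been built;
\item each has at most $n_j$ pieces, at most $m$ edges, and maximum degree at most $4^j$;
\item the handles are in $\V_j$, and no other strand in $\V_j\cup\dots\cup\V_J$ has been used.
\end{itemize}
The new strands in Steps 1 and 2 come from $\V_j$. Since $m\geq2^{10j}$, Lemma~\ref{lem:Network} applies in both steps.

\medskip\textbf{Step 1. Build level $j$.}
Take $n_j$ unused strands as the pieces. If $j=j_0$, use one switch to obtain a perfect matching on them. This matching is $\Gamma$, and each edge is its own connector. No two edges clash.

If $j>j_0$, attach an $(L,4^j)$-network with $L:=2j+3$. We choose $2^{10}h^2\leq m$ paths in the network, one at a time. They will have at most $9L^3$ vertices and distinct pairs of ends, and each vertex will be on at most $4^j$ of them. At any stage, let $Y$ be the set of vertices already on $4^j$ paths. Then
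$$|Y|\leq\frac{9L^3m}{4^j}=\frac{9L^3n_j}{2^j}\leq\frac{n_j}{4L^2}.$$
So there are more than $4^j$ vertices that are pairwise joined by paths avoiding $Y$ with at most $9L^3$ vertices. Each of these vertices is an end of fewer than $4^j$ chosen paths. Hence some pair of them is new, and we can choose another path.

Each chosen path, extended to the two handles, is the connector of an edge of $\Gamma$. Thus $\Gamma$ is simple, has maximum degree at most $4^j$, and each edge clashes with at most $9L^34^j\leq8^j$ others.

\medskip\textbf{Step 2. Halve the number of pieces.}
Treat each level separately. Suppose that it has more than $n_{j+1}$ pieces. At most $4m/4^j\leq n_{j+2}$ of them have degree greater than $\frac124^j$ in $\Gamma$. Choose $N:=n_{j+2}$ of the other pieces, and attach an $(L,16^j)$-network with $L:=4j+3$.

We merge pieces one pair at a time. Let $Y$ be the set of vertices of this network used in merges so far. Suppose that $|Y|\leq N/(4L^2)$. Then there are more than $16^j$ vertices that are pairwise joined by paths avoiding $Y$ with at most $9L^3$ vertices. They represent pieces not yet merged by this network. Any one of these pieces has at most $\frac1216^j$ other pieces within distance $2$ in the current graph $\Gamma$. So two of them are at distance at least $3$. Merge these two along such a path, and identify them in $\Gamma$. This creates no loop or parallel edge, and changes no other degree. The new piece has degree at most $4^j$.

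In this way one network performs at least $N/(36L^5)$ merges. Repeat with new networks until the level has at most $n_{j+1}$ pieces. This takes at most $72L^5$ networks. The number of edges of $\Gamma$ and the clashes between them are unchanged.

\medskip\textbf{Step 3. Move the handles.}
With one switch, match all the handles to unused strands in $\V_{j+1}$. Add each of these strands to the corresponding piece as its new handle.

\medskip
There are at most $j$ levels. So Steps 1--3 use $\Oh{j^7}$ switches, and $\Oh{j^6n_j}$ strands of $\V_j$ including the old handles. The implied constants are absolute. Since $j_0$ is large, the $j^8$ switches and $j^8n_j$ strands suffice.

\medskip\textbf{Step 4. Colour the pieces.}
Each of the levels $j_0,\dots,J-1$ now has at most $n_J$ pieces and maximum degree at most $4^J\leq h$. We colour their pieces with colours in $[h]$, one level at a time. As we go, we \emph{select} some connectors and \emph{discard} some colours. Let $F_j$ be the graph on $[h]$ defined as follows once the levels before $j$ have been treated. Two colours are adjacent if neither is discarded and no selected connector joins pieces of these colours. We ensure that
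\begin{equation}\label{eqn:Missing}
\edges{F_j}\leq256^{-j}h^2\qquad\text{for }j_0<j\leq J.
\end{equation}

For level $j_0$, apply Lemma~\ref{lem:Colour} with $F=K_h$, $\delta=1$, $\Lambda=0$ and $\mu=n_{j_0}/h^2\geq2^{9j_0}$. Select the connectors of the edges that it gives. Then $\edges{F_{j_0+1}}\leq3\cdot2^{-9j_0}h^2$, which gives \eqref{eqn:Missing} for $j_0+1$.

For level $j>j_0$, first discard the colours of degree greater than $16^{-j}h$ in $F_j$, and delete the edges incident to them. By \eqref{eqn:Missing}, there are at most $2\cdot16^{-j}h$ such colours. Apply Lemma~\ref{lem:Colour} to the remaining graph with $\delta=16^{-j}$, $\Lambda=8^j$ and $\mu=2^{11}$, and again select the resulting connectors. Since
$$\frac3\mu+\mu\Lambda\delta=\frac3{2^{11}}+\frac{2^{11}}{2^j}\leq\frac1{256},$$
\eqref{eqn:Missing} holds for $j+1$.

In total, at most $2h\sum_{j>j_0}16^{-j}\leq h/2$ colours are discarded. The selected connectors are pairwise internally disjoint. By \eqref{eqn:Missing}, $\edges{F_J}\leq n_J$. Use one switch from the $J$-th supply to obtain a matching with $\edges{F_J}$ edges on unused strands of $\V_J$. Make each of these strands a piece, and colour them so that each edge of $F_J$ is the image of a matching edge. Select these edges as connectors. Now every two undiscarded colours are joined by a selected connector. There are at most $Jn_J\leq m$ pieces, all with handles in $\V_J$.

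\medskip\textbf{Step 5. Connect the colour classes.}
Let $x$ be the number of pieces minus the number of colours that occur. Suppose that $x>0$. Choose $p\geq x/2$ disjoint pairs of pieces, each pair having a single colour. Attach an $(L,p)$-network to these $2p$ pieces, where $L:=\log m+3=\Oh{J}$. Any set of more than $p$ vertices of the network includes the representatives of both pieces in some pair. So, as in Step 2, we can merge at least $2p/(36L^5)\geq x/(36L^5)$ of the pairs along disjoint paths.

Since $x\leq m<e^L$ initially, $x=0$ after at most $36L^6$ repetitions. These use $\Oh{J^7}$ switches and $\Oh{J^7n_J}$ strands, so the $J$-th supply and $\V_J$ suffice.

\medskip
Each undiscarded colour now has exactly one piece. For each selected connector between two such pieces, add its internal vertices to one of them. We obtain at least $h/2$ connected sets that are pairwise disjoint and adjacent. Therefore $\eta(\CP{G}{K_2})\geq h/2=\Omega(\sqrt k)$.
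\end{proof}

\section{The Structure Theorem with Optimal Bounds}\label{sec:Rough}

We recall the definition of hangover from \cite{Wood}. A path in a connected graph $G$ is \emph{clean} if its internal vertices have degree $2$ in $G$ and its edges are cut-edges of $G$. Paths and cycles have \emph{hangover} $0$. For any other $G$, $\hang{G}$ is the least $s$ such that for some clean path $P$, every component of $G-E(P)$ has at most $s$ vertices.

\begin{lemma}[{\cite[Sections 10 and 11]{Wood}}]\label{lem:Wood}
Let $G$ and $H$ be connected graphs with at least two vertices.
\begin{enumerate}[\rm(a)]
\item If $\eta(\CP{G}{H})\leq t$, and both graphs have at least $2t^2-t+2$ vertices, then both have hangover at most $8t+9$.
\item If both graphs have hangover at most $s$, where $s\geq1$, then $\eta(\CP{G}{H})=\Oh{s^2}$.
\item $\eta(\CP{G}{H})\leq\verts{H}(\tw{G}+1)$. For all $k,n\geq2$, equality holds for $H=K_n$ and some $G$ of treewidth $k$.
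\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
First we prove the upper bounds. Suppose that $\eta(\CP{G}{H})\leq t$. Both \CP{G}{K_2} and \CP{K_2}{H} are subgraphs of \CP{G}{H}. By Theorem~\ref{thm:Edge}, both $G$ and $H$ have treewidth at most $ct^2$. If one of them has at most $2t^2$ vertices, then (i) or (ii) holds. Otherwise (iii) holds by Lemma~\ref{lem:Wood}(a).

Now we prove the lower bounds. Let $f_1,f_2,f_3$ be any functions for which the statement holds. Let $t$ be large, and let $r$ exceed $t$, $f_2(t)$ and $f_3(t)$.

For $f_1$, let $G_0$ be a cubic expander with $n$ vertices, so that $\tw{G_0}=\Omega(n)$; see \cite{GM}. Obtain $G$ by adding $r$ leaves adjacent to one vertex, and let $H:=K_2$. The graph \CP{G_0}{K_2} has $4n$ edges, and \CP{G}{K_2} is obtained from it by pasting $4$-cycles along an edge. Thus $\eta(\CP{G}{H})\leq\sqrt{8n}+1\leq t$ for some $n=\Omega(t^2)$. Since $\verts{G}\geq r$ and $\hang{G}\geq r$, only (i) can hold. Hence $f_1(t)=\Omega(t^2)$.

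For $f_2$, obtain $G$ from a path with $2r+1$ vertices by adding a leaf adjacent to the middle vertex. Let $H$ be a path with $n$ vertices. Deleting the $n$ copies of the added edge makes \CP{G}{H} planar, so \CP{G}{H} has genus at most $n$. By Euler's formula, $\eta(\CP{G}{H})\leq\sqrt{12n}+4\leq t$ for some $n=\Omega(t^2)$. Again $\verts{G}\geq r$ and $\hang{G}\geq r$, so (i) holds. Hence $f_2(t)=\Omega(t^2)$.

For $f_3$, let $G$ be a path with $r$ vertices. Obtain $H$ from $G$ by adding $s\geq2$ leaves adjacent to one end. Then $\hang{H}\geq s$. The product is a planar grid with one vortex of width $\Oh{s}$, whose bags are the products of an edge of $G$ with the star at the end of $H$. Joret and Wood \cite{JW} proved that such a graph has Hadwiger number $\Oh{s}$. So $\eta(\CP{G}{H})\leq t$ for some $s=\Omega(t)$. Only (iii) can hold, and hence $f_3(t)=\Omega(t)$.
\end{proof}

Wood states his characterisation by saying that $\eta(\CP{G}{H})$ and
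$$\lambda:=\min\big\{\max\{\tw{G},\verts{H}\},\,\max\{\verts{G},\tw{H}\},\,\max\{\hang{G},\hang{H}\}\big\}$$
are each bounded by a function of the other. The best such functions are as follows.

\begin{corollary}
There are constants $c_1,c_2>0$ such that for all connected graphs $G$ and $H$ with at least two vertices,
$$c_1\sqrt{\lambda}\leq\eta(\CP{G}{H})\leq c_2(\lambda+1)^2.$$
Both bounds are tight up to a constant factor.
\end{corollary}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:Main}, and is attained by the example for $f_1$. The upper bound follows from Lemma~\ref{lem:Wood}(b) and (c), and is attained by the example in (c) with $k=n$.
\end{proof}

\section{On Brambles and Hadwiger's Conjecture}\label{sec:Further}

A \emph{bramble} is a set of connected subgraphs, any two of which intersect or are adjacent. Its \emph{order} is the least number of vertices that meet all its members. Its \emph{congestion} is the largest number of members containing one vertex. Hatzel et al.\ \cite{HKPS} proved that treewidth $k$ forces a bramble of congestion $2$ and order $\sqrt k/(\log k)^{\Oh{1}}$. The logarithmic factor is not needed.

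\begin{corollary}
Every graph $G$ of treewidth $k$ has a bramble of congestion at most $2$ and order $\Omega(\sqrt k)$.
\end{corollary}

\begin{proof}
Project the branch sets of a largest clique minor in \CP{G}{K_2} onto $G$. The projections form a bramble, and each vertex is in at most two of them. So the order is at least $\frac12\eta(\CP{G}{K_2})$, and Theorem~\ref{thm:Edge} applies.
\end{proof}

This is best possible for cubic expanders, since a bramble of congestion at most $2$ has at most $2\sqrt{3\,\edges{G}+1}$ members, by a result of Fox \cite{Fox}.

Hadwiger conjectured that every graph $G$ satisfies $\chi(G)\leq\eta(G)$; a counterexample was recently announced \cite{OpenAI}. Wood \cite[Section~12]{Wood} proved the inequality for non-trivial products \CP{G}{H} with $\chi(G)\geq\chi(H)$ and $\tw{G}\geq2^{4\chi(G)^4}$. Quadratic treewidth is enough.

\begin{corollary}
Let $c$ be the constant in Theorem~\ref{thm:Edge}. If $H$ has an edge, $\chi(G)\geq\chi(H)$ and $\tw{G}\geq c\,\chi(G)^2$, then $\chi(\CP{G}{H})\leq\eta(\CP{G}{H})$.
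\end{corollary}

\begin{proof}
Sabidussi \cite{Sabidussi} showed that $\chi(\CP{G}{H})=\max\{\chi(G),\chi(H)\}$, which here equals $\chi(G)$. By Theorem~\ref{thm:Edge}, $\chi(G)\leq\eta(\CP{G}{K_2})\leq\eta(\CP{G}{H})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC13} C.~Chekuri and J.~Chuzhoy. Large-treewidth graph decompositions and applications. In \emph{Proc.\ 45th ACM Symposium on Theory of Computing}, 291--300, 2013.

\bibitem{CC16} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J.\ ACM} 63(5), Article 40, 2016.

\bibitem{CK} C.~Chekuri and N.~Korula. A graph reduction step preserving element-connectivity and applications. arXiv:0902.2795, 2009.

\bibitem{CLS} J.~Conroy, H.~Le and J.~Spalding-Jamieson. $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$. arXiv:2611.00663, 2026.

\bibitem{DJGT} R.~Diestel, T.~R.~Jensen, K.~Yu.~Gorbunov and C.~Thomassen. Highly connected sets and the excluded grid theorem. \emph{J.\ Combin.\ Theory Ser.\ B} 75:61--73, 1999.

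\bibitem{Fox} J.~Fox. Constructing dense graphs with sublinear Hadwiger number. arXiv:1108.4953, 2011.

\bibitem{GM} M.~Grohe and D.~Marx. On tree width, bramble size, and expansion. \emph{J.\ Combin.\ Theory Ser.\ B} 99:218--228, 2009.

\bibitem{HKPS} M.~Hatzel, P.~Komosa, M.~Pilipczuk and M.~Sorge. Constant congestion brambles. \emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 24(1), \#6, 2022. arXiv:2008.02133.

\bibitem{HO} H.~R.~Hind and O.~Oellermann. Menger-type results for three or more vertices. \emph{Congr.\ Numer.} 113:179--204, 1996.

\bibitem{JW} G.~Joret and D.~R.~Wood. Complete graph minors and the graph minor structure theorem. \emph{J.\ Combin.\ Theory Ser.\ B} 103:61--74, 2013.

\bibitem{KKOV} R.~Khandekar, S.~Khot, L.~Orecchia and N.~K.~Vishnoi. On a cut-matching game for the sparsest cut problem. Technical Report UCB/EECS-2007-177, University of California, Berkeley, 2007.

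\bibitem{KRV} R.~Khandekar, S.~Rao and U.~Vazirani. Graph partitioning using single commodity flows. \emph{J.\ ACM} 56(4), Article 19, 2009.

\bibitem{LS} A.~Leaf and P.~Seymour. Tree-width and planar minors. \emph{J.\ Combin.\ Theory Ser.\ B} 111:38--53, 2015.

\bibitem{Lin} X.~Lin. On separators in $K_h$-minor-free graphs. arXiv:2610.40270, 2026.

\bibitem{OpenAI} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{RW} B.~A.~Reed and D.~R.~Wood. Polynomial treewidth forces a large grid-like-minor. \emph{European J.\ Combin.} 33:374--379, 2012. arXiv:0809.0724.

\bibitem{RS2} N.~Robertson and P.~D.~Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{J.\ Algorithms} 7:309--322, 1986.

\bibitem{RS10} N.~Robertson and P.~D.~Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J.\ Combin.\ Theory Ser.\ B} 52:153--190, 1991.

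\bibitem{RST} N.~Robertson, P.~Seymour and R.~Thomas. Quickly excluding a planar graph. \emph{J.\ Combin.\ Theory Ser.\ B} 62:323--348, 1994.

\bibitem{Sabidussi} G.~Sabidussi. Graphs with given group and given graph-theoretical properties. \emph{Canad.\ J.\ Math.} 9:515--525, 1957.

\bibitem{Win} S.~Win. On a connection between the existence of $k$-trees and the toughness of a graph. \emph{Graphs Combin.} 5:201--205, 1989.

\bibitem{Wood} D.~R.~Wood. Clique minors in Cartesian products of graphs. \emph{New York J.\ Math.} 17:627--682, 2011. arXiv:0711.1189.

\end{thebibliography}

\end{document}
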